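\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=0.85in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\U{\mathbf{U}}
\newcommand\R{{\mathbb R}}
\newcommand\p{\partial}
\newcommand\cR{\mathcal{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Minimal Generators for Differential Invariants\\ of Carrollian Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

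\begin{document}
\maketitle

\begin{abstract}
We determine how many generators the field of rational differential invariants of Carrollian spacetimes needs in every dimension $d+1\ge3$: $m$ invariants and $r$ invariant derivations suffice if and only if $m\ge1$, $r\ge2$ and $m+r(d+1)\ge\binom{d+2}{2}$. In particular, the expansion alone generates the field with $\lceil d/2\rceil+1$ derivations of order at most 2, and neither this number nor this order can be lowered. We also construct generators that satisfy no syzygies. Finally, we prove that the invariants of any bounded order form a purely transcendental field, and we list free generators in order 2.
\end{abstract}

\section{Introduction}

Let $M$ be a manifold of dimension $d+1$, where $d\ge2$. It becomes a \textit{Carrollian spacetime} once it is given a nonnegative quadratic form $g$ of rank $d$ and a nowhere zero vector field $K$ with $g(K,\cdot)=0$. The forms $g$ and $q_l=L_K^lg$ descend to the screen bundle $\U=TM/\R K$, on which $g$ is positive definite. The intrinsic torsion $q_1$ thus gives an endomorphism $Q=g^{-1}q_1$ of $\U$ and the first-order invariants
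\[
p_k=\tr Q^k,\qquad 1\le k\le d.
\]
We call $\theta=p_1$ the \textit{expansion}.

By the global Lie--Tresse theorem \cite{KL}, the field $\cF$ of rational differential invariants separates generic orbits of jets, and it is generated by finitely many invariants and invariant derivations. The theorem does not tell how many are needed. For surfaces in several classical geometries one invariant is enough \cite{HO,AV}. Invariants of three-dimensional null hypersurfaces, where $K$ is given only up to scale, were computed in \cite{NR,Da}.

The Carrollian problem was taken up by Kruglikov, Schneider and Steneker \cite{KSS}. They generate $\cF$ by $d+1$ invariant coordinates, the components of $g$ and $K$ in these coordinates, and the $d+1$ Tresse derivatives, and they note that this set is minimal neither in size nor in order. For $d=2$ they show, by computer algebra, that six invariants and three derivations of order at most 2 generate a transcendence basis of $\cF$ \cite[Proposition 3.7]{KSS}. They also count the invariants of each order, but leave open the construction of all second-order invariants for $d>2$ \cite[Remark 4.4]{KSS}.

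In this paper we find all possible sizes of generating sets, for every $d$. Our main result, Theorem \ref{main}, says that $m$ invariants and $r$ derivations can generate $\cF$ exactly when
\begin{equation}\label{range}
m\ge1,\qquad r\ge2,\qquad m+r(d+1)\ge\binom{d+2}{2}.
\end{equation}
Outside this range they cannot generate even a transcendence basis. If the last inequality is strict, the generators can be taken of order at most 2, which is optimal. In the case of equality we obtain order at most 5. In particular, $\cF$ is generated by $\theta$, the derivation $K$, and $\lceil d/2\rceil$ further derivations of order at most 2. For $d=2$ the six invariants and three derivations of \cite{KSS} are replaced by
\[
\theta,\qquad K,\qquad \operatorname{grad}p_2+\frac{p_2}{K\theta}\,K,
\]
where the gradient is taken along the level sets of $\theta$. These generate the whole field, with no algebraic extension.

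Section \ref{S2} translates the problem into differential algebra. In Section \ref{S3} we construct invariants $y^0,\dots,y^d$ and $z_1,\dots,z_N$, where $N=\binom{d+1}{2}$, such that the $y^j$ and all Tresse derivatives of the $z_a$ are algebraically independent and generate $\cF$. So generic Carrollian structures are locally classified by $N$ functions of $d+1$ variables that obey no differential equation. Section \ref{S4} proves the main theorem. In Section \ref{S5} we show that the field of invariants of order at most $k$ is purely transcendental for every $k$, and we give free generators for $k=2$ and all $d$. The appendix transfers the criterion \eqref{range} to pseudo-Riemannian and Galilean geometry. No proof uses machine computation.

\section{Jets and differential fields}\label{S2}

\subsection{Natural tensors}

Put $n=d+1$ and $N=\binom{d+1}{2}$, so that $n+N=\binom{d+2}{2}$. We work with jets at $0\in\R^n$. Where $K^n\ne0$, the components $K^a$ $(a\le n)$ and $g_{ij}$ $(i\le j\le d)$ are unconstrained and determine $g$. Hence the rational functions of jets form the field
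\[
\cR=\R\gen{K^a,g_{ij}}
\]
of rational functions in $n+N$ differential indeterminates, with the total derivatives $D_1,\dots,D_n$ as derivations. Let $\cR_k$ consist of the functions of $k$-jets. The group $\cG$ of germs of diffeomorphisms fixing $0$ acts on these fields. We set $\cF=\cR^{\cG}$ and $\cF_k=\cR_k^{\cG}$.

A tensor with components in $\cR$ is \textit{natural} if it is $\cG$-equivariant. It has \textit{order at most $k$} if its components lie in $\cR_k$. Natural vector fields $X=X^aD_a$ are the \textit{invariant derivations}. Exterior and Lie derivatives are taken with the $D_a$.

For a collection $\cT$ of tensors, $\R\gen{\cT}$ is the differential subfield of $\cR$ generated by their components. A tensor is \textit{defined over} a differential subfield if its components lie there. This property is preserved by tensor operations, by differentiation, and by solving nondegenerate linear systems.

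\begin{definition}
The field \textit{generated} by invariants $I_1,\dots,I_m$ and invariant derivations $X_1,\dots,X_r$ is the smallest subfield of $\cF$ that contains $\R$ and all $I_j$ and is stable under all $X_i$.
\end{definition}

We use the differential transcendence degree \cite[Chapter II]{Ko}. It is additive in towers, and it vanishes exactly for differentially algebraic extensions. An extension with $k$ differential generators has degree at most $k$, with equality if and only if the generators are differentially independent. Since $\cR$ has degree $n+N$ over $\R$, any $n+N$ differential generators of $\cR$ are differentially independent.

Coordinates $(x^1,\dots,x^d,t)$ are \textit{adapted} if $K=\p_t$, so that $g=g_{ij}(x,t)\,dx^idx^j$. They are determined by a parametrized transversal $\{t=0\}$, and the $k$-jet of $g_{ij}$ then depends only on the $k$-jet of $(g,K)$. A natural tensor is regular on an invariant open set, and every orbit contains adapted jets. So the tensor restricts to adapted jets, with components in $\R\gen{g_{ij}}$, and it is determined by this restriction.

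\begin{lemma}\label{frames}
{\rm(a)} If $f\in\cF\setminus\R$, then $\nu(f):=df\wedge d(Kf)\wedge\dots\wedge d(K^df)\neq0$. In particular, $Kf\ne0$.

{\rm(b)} If $X$ is an invariant derivation with $K\wedge X\ne0$, then $K,X,L_KX,\dots,L_K^{d-1}X$ is a frame.
\end{lemma}

\begin{proof}
First note that
\begin{equation}\label{leader}
\text{the derivatives $D^\sigma w$, $|\sigma|\ge0$, of any $w\in\R\gen{g_{ij}}\setminus\R$ are algebraically independent.}
\end{equation}
Indeed, order the jet variables compatibly with differentiation. If $u$ is the highest variable on which $w$ depends, then $D^\sigma u$ is the highest variable of $D^\sigma w$, and these variables are distinct.

(a) In adapted coordinates $\nu(f)$ is the determinant of the matrix $(D_aD_t^jf)$. Its entries are distinct derivatives of $f$, so it is nonzero by \eqref{leader}.

(b) Otherwise the $D_t$-Wronskian of the components $X^1,\dots,X^d$ vanishes. They are then linearly dependent over $\ker D_t$, which equals $\R$ by \eqref{leader}. Linear changes of $x$ preserve adapted coordinates, so the space of real linear relations among the $X^i$ is $GL(d)$-invariant. Thus all $X^i$ vanish, contrary to $K\wedge X\ne0$.
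\end{proof}

\subsection{A criterion for generation}

Let $y=(y^0,\dots,y^d)$ be invariants with $dy^0\wedge\dots\wedge dy^d\ne0$. The dual frame $\p_0,\dots,\p_d$ consists of commuting invariant derivations, the Tresse derivatives. For a collection $\cT$ of natural tensors, let $\cF_y(\cT)\subset\cF$ be the field generated, with the derivations $\p_j$, by $y$ and the components of $\cT$ in this frame.

\begin{lemma}\label{tresse}
If $\R\gen{y,\cT}=\cR$, then $\cF_y(\cT)=\cF$.
\end{lemma}

\begin{proof}
The family $Y=\{D^\sigma y^j:|\sigma|\ge1\}$ is algebraically independent over $\cF$. Indeed, along a generic orbit the coefficients of a relation are constant, while any finite part of $Y$ takes all values with an invertible Jacobian. Since $D_a=\sum_j(D_ay^j)\p_j$, the field $\cF_y(\cT)(Y)$ is stable under the $D_a$. It contains $y$ and the components of $\cT$, so it equals $\cR$. By the independence of $Y$, its intersection with $\cF$ is $\cF_y(\cT)$.
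\end{proof}

The next statement is related to the use of commutators in \cite{HO}. Here commutators supply the derivations that are missing from a frame.

\begin{proposition}\label{criterion}
Let $I_1,\dots,I_m$ be invariants and let $X_1=K,X_2,\dots,X_r$ be invariant derivations. Suppose that $I_1\notin\R$, $K\wedge X_2\ne0$ and $\R\gen{I_1,\dots,I_m,X_1,\dots,X_r}=\cR$. Then they generate $\cF$.
\end{proposition}

\begin{proof}
The generated field $\cL$ contains $y^j=K^jI_1$ for $0\le j\le d$, and these are coordinates by Lemma \ref{frames}(a). The members $Z_i$ of the frame $K,X_2,\dots,L_K^{d-1}X_2$ are iterated commutators, so they preserve $\cL$. The matrix $(Z_iy^j)$ is invertible over $\cL$, hence the $\p_j$ preserve $\cL$ too. The components $X_iy^j$ lie in $\cL$, and Lemma \ref{tresse} gives $\cL=\cF$.
\end{proof}

\section{Generators without syzygies}\label{S3}

Once a natural frame is known, a tensor can be exchanged for its scalar components. This is the principle behind the no-name lemma of invariant theory, cf.\ \cite{Do}. We apply it twice, each time with a frame that depends on only a part of the data. In this way no redundant generator appears.

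\subsection{A normal form with free functions}

Let $\Delta\in(\Lambda^nT^*M)^{\otimes2}$ be the square of the Carrollian volume form:
\[
\Delta(K,u_1,\dots,u_d)=\det\bigl(g(u_i,u_j)\bigr).
\]
It is rational in $(g,K)$, and adapted coordinates show that $L_K\Delta=\theta\Delta$. Let $e_0,\dots,e_d$ be the frame dual to $d\theta,d(K\theta),\dots,d(K^d\theta)$. The vectors $e_1,\dots,e_d$ span the complement $\ker d\theta$ of $K$. Put $G_{ij}=g(e_i,e_j)$ for $1\le i,j\le d$.

List the $G_{ij}$ with $i\le j$, except $G_{dd}$, as $f_1,\dots,f_{N-1}$, starting with $f_1=G_{11}$. A constant rescaling $g\mapsto cg$ fixes $\theta$ and multiplies $f_1$ by $c$, so $f_1\notin\R$. By Lemma \ref{frames}(a) we may define
\[
f_N=\frac{\Delta}{\nu(f_1)^2},\qquad y^j=K^jf_1\quad(0\le j\le d),\qquad z_1=K^{d+1}f_1,\qquad z_a=f_a\quad(2\le a\le N).
\]
In terms of the Tresse derivatives of $y$,
\begin{equation}\label{Kform}
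K=y^1\p_0+\dots+y^d\p_{d-1}+z_1\p_d.
\end{equation}

\begin{theorem}\label{free}
We have $\cR=\R\gen{y,z}$. The invariants $y^j$ and $\p^\sigma z_a$, $|\sigma|\ge0$, are algebraically independent, and $\cF=\R(y^j,\p^\sigma z_a)$.
\end{theorem}

\begin{proof}
By \eqref{Kform}, $K$ is defined over $\R\gen{y,z}$. So are, in turn,
\[
\Delta=z_N\,(dy^0\wedge\dots\wedge dy^d)^2,\qquad \theta=L_K\Delta/\Delta,\qquad e_1,\dots,e_d,\qquad \det(G_{ij})=\Delta(K,e_1,\dots,e_d).
\]
All $G_{ij}$ except $G_{dd}$ occur among $y^0,z_2,\dots,z_{N-1}$. The determinant is affine in $G_{dd}$, and the coefficient is a positive principal minor. Hence $G_{dd}$, and with it $g$, is defined over $\R\gen{y,z}$. This proves $\cR=\R\gen{y,z}$, and Lemma \ref{tresse} gives $\cF=\R(y^j,\p^\sigma z_a)$.

The $n+N$ generators $y,z$ of $\cR$ are differentially independent. A polynomial relation among $y^j$ and $\p^\sigma z_a$ would therefore hold for arbitrary coordinates $y$ and arbitrary functions $z(y)$. Such a relation is zero.
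\end{proof}

\begin{remark}
The proof builds $(g,K)$ from arbitrary functions $z_a(y)$, subject only to the open conditions $K\theta\ne0$, $\nu(\theta)\ne0$ and $(G_{ij})>0$. By construction, the invariants $y,z$ of the resulting structure are the given coordinates and functions. So this is a local normal form with no residual freedom and no compatibility equations.
\end{remark}

\subsection{Free generators of bounded order}

The orders of $y$ and $z$ grow with $d$. For $d\ge3$ this can be avoided.

\begin{proposition}\label{five}
For $d\ge3$ there are $n$ invariants $\tilde y^j$ of order at most $4$ and $N$ invariants $\tilde z_a$ of order at most $5$ with $\cR=\R\gen{\tilde y,\tilde z}$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the metric induced by $g$ on the level sets of $\theta$, and put $\rho_k=\tr(\mathrm{Ric}_\gamma)^k$ for $1\le k\le d$. A level set is a graph $t=b(x)$ with metric $g_{ij}(x,b(x))$, and the 2-jet of $b$ is determined by that of $\theta$. So $\rho_k\in\cF_3$. Define
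\[
\tilde y^0=\theta,\qquad \tilde y^k=\frac{K\rho_k}{K\theta},\qquad \{\tilde z_a\}=\{\gamma^{-1}(d\tilde y^i,d\tilde y^j):1\le i\le j\le d\}.
\]

We claim that both $(\theta,\rho_1,\dots,\rho_d)$ and $\tilde y$ have nonzero Jacobian. One example suffices. On $\R^d$ take $\gamma=e^{2\phi}\sum dx_i^2$, where $\phi=\sum(a_ix_i^2/2+x_i^3/6)$ and the $a_i$ are distinct. Its Ricci eigenvalues are
\[
-(d-2)(a_i+x_i)-\sum_j(a_j+x_j)+O(|x|^2).
\]
They are distinct and functionally independent near $0$, so the $\rho_k$ are coordinates there. Choose a vector field $B$ on $\R^d$ with $\operatorname{div}B\ne0$ and with functionally independent $B\rho_k$. On $\R(s)\times\R^d$ let $g$ have kernel $Z=\p_s+B$ and restrict to $\gamma$ on the slices. Then $\tr_gL_Zg=2\operatorname{div}B$. For $K=sZ/(2\operatorname{div}B)$, $s\ne0$, we get $\theta=s$ and $\tilde y^k=B\rho_k$. The claim follows.

Thus $\tilde y$ and $\tilde z$ determine $\gamma$ rationally, and $\rho_k\in\R\gen{\tilde y,\tilde z}$. The vector $Z=K/K\theta$ is the solution of $Z\theta=1$, $Z\rho_k=\tilde y^k$. The form $g$ is determined by its kernel $Z$ and its restriction $\gamma$. Finally $K=\theta Z/\tr_gL_Zg$, because $L_{fZ}g=fL_Zg$ for every function $f$.
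\end{proof}

\section{Minimal sets of generators}\label{S4}

\begin{theorem}\label{main}
Let $d\ge2$. The field $\cF$ can be generated by $m$ invariants and $r$ invariant derivations if and only if \eqref{range} holds. More precisely:
\begin{enumerate}
\item[\rm(i)] If \eqref{range} fails, then $\cF$ is not algebraic over any subfield generated in this way.
\item[\rm(ii)] If \eqref{range} holds and $m+rn=n+N$, then there are generators of order at most $5$.
\item[\rm(iii)] If \eqref{range} holds and $m+rn>n+N$, then there are generators of order at most $2$ with $I_1=\theta$ and $X_1=K$.
\item[\rm(iv)] Every finite generating set contains a derivation of order at least $2$.
\end{enumerate}
\end{theorem}

For $m=1$ the last inequality in \eqref{range} reads $r\ge\frac d2+1-\frac1{d+1}$, and equality is impossible. This gives the following consequence.

\begin{corollary}
The field $\cF$ is generated by $\theta$ and $\lceil d/2\rceil+1$ invariant derivations of order at most $2$. No single invariant generates $\cF$ with fewer derivations, whatever their order.
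\end{corollary}

\subsection{Counting generators}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Suppose that $\cF$ is algebraic over the field generated by $I_1,\dots,I_m$ and $X_1,\dots,X_r$. Clearly $m\ge1$. The generated field lies in $\cM=\R\gen{I_j,X_i}$, which has $m+rn$ differential generators. The invariants $y,z$ are algebraic over $\cM$, so $\cR=\R\gen{y,z}$ is differentially algebraic over $\cM$. Hence $m+rn\ge n+N$.

It remains to exclude a single derivation $X$, possibly zero. Let $A_k$ be the algebraic closure in $\cF$ of $\R(X^lI_j:l\le k,\ j\le m)$. Then
\[
XA_k\subset A_{k+1},\qquad \bigcup_kA_k=\cF,\qquad \operatorname{trdeg}A_k\le m(k+1).
\]
Write $[\p_i,X]=\sum_lc_i^l\p_l$. Choose $s$ such that $A_s$ contains $z_1$, all $c_i^l$ and all $\p_iI_j$. The identity
\[
\p_iX^kI_j=X\p_iX^{k-1}I_j+\sum_lc_i^l\,\p_lX^{k-1}I_j
\]
gives $\p_iX^kI_j\in A_{k+s}$ by induction on $k$. Differentiating minimal polynomials, we get $\p_iA_k\subset A_{k+s}$. So $\p^\sigma z_1\in A_{(k+1)s}$ for $|\sigma|\le k$. By Theorem \ref{free} this implies $\binom{k+n}{n}\le m((k+1)s+1)$, which is false for large $k$.
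\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Here $m+(r-1)n=N$, which forces $d\ge3$. Take $I_1=y^0$, $I_j=z_j$ for $2\le j\le m$, and
\[
X_1=y^1\p_0+\dots+y^d\p_{d-1}+z_1\p_d,\qquad X_i=\sum_{j=0}^dz_{m+(i-2)n+j+1}\,\p_j\quad(2\le i\le r).
\]
Then $X_1=K$, and $K\wedge X_2\ne0$ because $y,z$ are independent. The field $\R\gen{I_j,X_i}$ contains $y^j=K^jI_1$, hence all $z_a$, so it is $\cR$. By Proposition \ref{criterion} this set generates $\cF$.

Both $(y,z)$ and the system $(\tilde y,\tilde z)$ of Proposition \ref{five} are differentially independent generators of $\cR$. Hence $(y,z)\mapsto(\tilde y,\tilde z)$ extends to a differential automorphism of $\cR$. It commutes with $\cG$, since $\cG$ acts on the derivatives of all scalar invariants by the same chain rule. So it carries the set above to another generating set of $\cF$. The new set is given by the same formulas in $\tilde y,\tilde z$ and has order at most 5.
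\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iv)}]
In suitable adapted coordinates any 1-jet has the form $g_{ij}=\delta_{ij}+t\,(q_1)_{ij}$. The substitution $t\mapsto t+b_lx^l$ adds the term $b_lx^l(q_1)_{ij}$. Passing to normal coordinates on $\{t=0\}$, by a change $x\mapsto x+O(|x|^2)$, removes this term. So the stabilizer of the 1-jet induces all the boosts $u\mapsto u+b(u)K$, $b\in\U^*$, and these fix only multiples of $K$.

Derivations of order at most 1 therefore have the form $X_i=a_iK$ with $a_i\in\cF$. The field they generate from the $I_j$ lies in the field generated by $I_j$, $a_i$ and the single derivation $K$. By (i), it is not $\cF$.
\end{proof}

\subsection{Generators of order two}

Put $p_0=K\theta\in\cF_2$, and let a prime denote $L_K$. The 1-forms
\[
\alpha_k=dp_k-\frac{Kp_k}{K\theta}\,d\theta,\qquad 2\le k\le d,
\]
have order 2 and lie in $\U^*=\operatorname{Ann}K$. Identify $\U$ with $\ker d\theta$. Define $v_0\in\U$ by $g(v_0,\cdot)=\alpha_2$, so that $v_0$ is the gradient of $p_2$ along the level sets of $\theta$, and put $v_i=Q^iv_0$. The frame in part (b) below is a variant of the cyclic frame of \cite[Theorem 3.5]{KSS}.

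\begin{lemma}\label{second}
{\rm(a)} The $n+d$ elements $K^a,p_1,\dots,p_d$ are differentially independent, and $dp_0\wedge\dots\wedge dp_d\ne0$. For each $k\ge2$ the forms $\alpha_2,\dots,\alpha_d,\alpha_k'$ are a basis of $\U^*$.

{\rm(b)} The vectors $v_0,\dots,v_{d-1},K$ form a natural frame of order $2$.

{\rm(c)} $\R\gen{K,\cF_2}=\cR$.
\end{lemma}

\begin{proof}
(a) Straighten an arbitrary $K$ and take $g=\sum e^{\phi_i}(dx^i)^2$. The eigenvalues $\p_t\phi_i$ of $Q$ are arbitrary functions. Where they are distinct, $(p_1,\dots,p_d)$ is therefore an arbitrary map into an open subset of $\R^d$. This gives the independence. The other two claims can now be tested on any $K$ and any functions $p_k$. Let $K=\p_t$. For the first claim take $p_1=t+tx^1$ and $p_k=x^k$ $(k\ge2)$, so that $p_0=1+x^1$. For the second take $p_1=t$ and $p_k=x^k+tx^1$, so that $\alpha_k=dx^k+t\,dx^1$ and $\alpha_k'=dx^1$.

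(b) In the diagonal model we can make the eigenvalues distinct and all $\alpha_2(\p_{x^i})$ nonzero. Then $v_0$ is cyclic for $Q$.

(c) Let $\cM=\R\gen{K,\cF_2}$, and let $h=g^{-1}$ be the metric on $\U^*$. The $\alpha_k$ and their Lie derivatives are defined over $\cM$. The values of $h,h',h''$ on the $\alpha_k$ lie in $\cF_2$. By (a) and the identity
\[
2h(\alpha_k,\alpha_k')=K\bigl(h(\alpha_k,\alpha_k)\bigr)-h'(\alpha_k,\alpha_k),
\]
we have $h(\alpha_k,\beta)\in\cM$ for every $\beta\in\U^*$ defined over $\cM$. For $\alpha=\alpha_2$ it follows that $\cM$ contains
\begin{align*}
2h'(\alpha,\alpha')&=K\bigl(h'(\alpha,\alpha)\bigr)-h''(\alpha,\alpha),\\
h(\alpha',\alpha')&=K\bigl(h(\alpha,\alpha')\bigr)-h'(\alpha,\alpha')-h(\alpha,\alpha'').
\end{align*}
So the matrix of $h$ in the basis $\alpha_2,\dots,\alpha_d,\alpha'$ has entries in $\cM$, and $g$ is defined over $\cM$.
\end{proof}

We also need a form of Kolchin's primitive element theorem \cite[Chapter II]{Ko} with control of the coefficients; see \cite{Po} for more general versions. The proof is the classical one.

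\begin{lemma}\label{primitive}
Let $\cM\subset\cR$ be a differential subfield that contains $\R$ and $p_0,\dots,p_d$. Suppose that $\cR=\cM\gen{w_1,\dots,w_l}$ is differentially algebraic over $\cM$, and let $a\in\cR$. Then $\cR=\cM\gen{a+\sum c_iw_i}$ for some $c_i\in\R[p_0,\dots,p_d]$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_l$ be differential indeterminates over $\cR$, and put $u=a+\sum C_iw_i$. This element is differentially algebraic over $\cM\gen C$. Choose a nonzero differential polynomial $P(C,U)$ over $\cM$, of least total degree, with $P(C,u)=0$. It must involve $U$. Let $D^\sigma U$ be a derivative of maximal order that occurs in $P$, and put $S=\p P/\p(D^\sigma U)$. By minimality, $S(C,u)\ne0$. Differentiating the identity $P(C,u)=0$ with respect to $D^\sigma C_i$ gives
\[
S(C,u)\,w_i+\frac{\p P}{\p(D^\sigma C_i)}(C,u)=0.
\]
It therefore suffices to specialize $C$ so that $S(C,u)$ stays nonzero.

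Let $k$ bound the order of $S(C,u)$ in $C$, and substitute $C_i=\sum_{|\mu|\le k}c_{i\mu}p^\mu$ with undetermined constants $c_{i\mu}$. The matrix $(D^\tau p^\mu)_{|\tau|,|\mu|\le k}$ is invertible, because $p=(p_0,\dots,p_d)$ are coordinates. So $S(C,u)$ becomes a nonzero polynomial in the $c_{i\mu}$, and it is nonzero at some real point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
In the frame of Lemma \ref{second}(b), the independent forms $dp_1,\dots,dp_d$ have components in $\cF_2$. Linear algebra over $\cF_2$ gives a natural frame $V_0,\dots,V_d$ of order at most 2 with $V_lp_k=\delta_{lk}$ for $0\le l\le d$ and $1\le k\le d$. By Lemma \ref{second}(a), $V_0p_0\ne0$. We look for generators
\[
I_1=\theta,\quad I_2,\dots,I_m\in\cF_2,\qquad X_1=K,\quad X_i=\sum_{l=0}^d\xi_{il}V_l,\quad\xi_{il}\in\cF_2\quad(2\le i\le r).
\]
Set $\xi_{2k}=p_{k+1}$ for $1\le k<d$. Then $X_2p_k=p_{k+1}$ for these $k$, so $\R\gen{I_j,X_i}$ will contain
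\[
\cM_0=\R\gen{K,p_1,\dots,p_d}.
\]
By Lemma \ref{second}(a), $\cR$ has differential transcendence degree $N-d\ge1$ over $\cM_0$.

We choose the remaining unknowns one at a time, in the order
\[
\xi_{2d};\qquad I_2,\dots,I_m;\qquad \xi_{ik}\ \ (i\ge3,\ k\ge1);\qquad \xi_{20},\dots,\xi_{r0}.
\]
Their number is $s=m+(r-1)n-d\ge N-d+1$. Denote by $u_1,\dots,u_s$ the corresponding elements
\[
X_2p_d;\qquad I_2,\dots,I_m;\qquad X_ip_k\ \ (i\ge3,\ k\ge1);\qquad X_2p_0,\dots,X_rp_0
\]
of $\R\gen{I_j,X_i}$, and put $\cM_j=\cM_{j-1}\gen{u_j}$. Once the first $j-1$ unknowns are fixed, $u_j$ can be any element of a set $a_j+b_j\cF_2$ with $b_j\ne0$. Namely, for $u_j=X_ip_0$ we have $a_j=\sum_{l\ge1}\xi_{il}V_lp_0$ and $b_j=V_0p_0$, and otherwise $a_j=0$ and $b_j=1$.

The field generated by the set $a_j+b_j\cF_2$ contains $\cF_2$. By Lemma \ref{second}(c), this set contains an element that is differentially transcendental over $\cM_{j-1}$, unless $\cR$ is already differentially algebraic over $\cM_{j-1}$. For $j<s$ take such a $u_j$ if there is one, and any $u_j$ otherwise. Since $s-1\ge N-d$, the field $\cR$ is differentially algebraic over $\cM_{s-1}$.

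For the last step let $w_1,\dots,w_l$ consist of $b_s$ and its products with a finite set of generators of the field $\cF_2\subset\cR_2$. Then $\cR=\cM_{s-1}\gen{w_1,\dots,w_l}$. Lemma \ref{primitive} gives $u_s=a_s+\sum c_iw_i$ with $\cM_s=\cR$. This choice is allowed, because $c_i\in\R[p_0,\dots,p_d]\subset\cF_2$.

Thus $\R\gen{I_j,X_i}=\cR$. If $X_2$ were a multiple of $K$, we would have $u_1=p_2\,Kp_d/K\theta\in\cM_0$, contrary to the choice of $u_1$. Proposition \ref{criterion} now applies.
\end{proof}

\subsection{Explicit generators}

The preceding proof makes generic choices. In the physically most important dimension there is a closed formula.

\begin{proposition}
For $d=2$ the field $\cF$ is generated by $\theta$ and the derivations $K$ and $X=v_0+(p_2/K\theta)K$.
\end{proposition}

\begin{proof}
By Proposition \ref{criterion} it suffices to define $g$ over $\cM=\R\gen{\theta,K,X}$. As $X\theta=p_2$, the form $\alpha=\alpha_2$ is defined over $\cM$. Also $h(\alpha,\omega)=\omega(X)$ for all $\omega\in\U^*$. So $H=h(\alpha,\alpha)$ and $a=h(\alpha,\alpha')/H$ lie in $\cM$. The form $\beta=\alpha'-a\alpha$ is defined over $\cM$, is orthogonal to $\alpha$, and is nonzero by Lemma \ref{second}(a). Write $\beta'=b\alpha+c\beta$ with $b,c\in\cM$. Then $g=\alpha^2/H+\beta^2/u$, where $u=h(\beta,\beta)$, and we must show that $u\in\cM$.

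Computing $L_Kg$, we find in the orthonormal coframe $\alpha/\sqrt H$, $\beta/\sqrt u$:
\[
Q_{11}=2a-\frac{H'}H,\qquad Q_{22}=2c-\frac{u'}u,\qquad Q_{12}^2=\frac uH+2b+\frac{b^2H}u.
\]
All three lie in $\cM$, since $Q_{22}=\theta-Q_{11}$ and $2Q_{12}^2=p_2-Q_{11}^2-Q_{22}^2$. If $b=0$ we are done. Otherwise the invariant $w=u/(bH)$ satisfies $w+w^{-1}\in\cM$ and $w'/w\in\cM$. If $w'=0$, then $w\in\R$ by Lemma \ref{frames}(a). If $w'\ne0$, then $w-w^{-1}=(w+w^{-1})'\,w/w'\in\cM$. In both cases $w\in\cM$.
\end{proof}

If the order is not restricted, the smallest number of derivations can serve all invariants at once.

\begin{proposition}
For every $d\ge2$ there are $r=\lceil d/2\rceil+1$ invariant derivations with which each nonconstant invariant generates $\cF$.
\end{proposition}

\begin{proof}
In the notation of Theorem \ref{free}, let $Z=z_2\p_1+\dots+z_n\p_d$; note that $N\ge n$. By Lemma \ref{frames}(b), the polyvector $\Pi=K\wedge Z\wedge L_KZ\wedge\dots\wedge L_K^{d-1}Z$ is nonzero. Define $J\in\cF$ by $L_K\Pi=J\Pi$. In adapted coordinates $J=D_tw/w$, where $w$ is the component of $\Pi$. Linear changes of $x$ rescale $w$, so $w\notin\R$, and $J\notin\R$ by \eqref{leader}. Put
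\[
X_1=K,\qquad X_2=Z+\frac{y^0-ZJ}{KJ}\,K.
\]
Replacing $Z$ by $X_2$ does not change $\Pi$. Hence the following are in turn defined over $\R\gen{K,X_2}$:
\[
J,\qquad y^0=X_2J,\qquad y^1,\dots,y^d,z_1,\qquad Z=X_2-\frac{X_2y^0}{y^1}K,\qquad z_2,\dots,z_n.
\]
Use the other $N-n\le(r-2)n$ invariants $z_a$ as components of $X_3,\dots,X_r$ in the frame $\p_j$, and set any unused components equal to 1. Then $\R\gen{X_1,\dots,X_r}=\cR$, and Proposition \ref{criterion} applies to every $I_1\notin\R$.
\end{proof}

\section{Invariants of bounded order}\label{S5}

The transcendence degree of $\cF_k$ is given by \cite[Proposition 3.10]{KSS}. We now describe the field itself.

\subsection{A normal form for 2-jets}

Let $\nabla$ be the Levi-Civita connection of the level sets of $\theta$, and put $T=\nabla Q$. The curvature of $\nabla$ involves the 3-jet of $(g,K)$, but a part of it has order 2. For nondegenerate $q_1$, the space of algebraic curvature tensors on $\U$ splits as $\cW\oplus(q_1\odot S^2\U^*)$. Here $\odot$ is the Kulkarni--Nomizu product, and $\cW$ consists of the tensors that are trace-free \textit{with respect to $q_1$}. We have $\cW=0$ for $d=2$, and $\dim\cW=d(d+1)(d+2)(d-3)/12$ for $d\ge3$. Let $W$ be the $\cW$-component of the curvature of $\nabla$.

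\begin{lemma}\label{jets}
The tensors $T$ and $W$ have order at most $2$. Given a $2$-jet with $K\theta\cdot\det Q\ne0$ and a basis of $\ker d\theta$, there are adapted coordinates in which this basis is $\p_{x^i}$ and the jet is
\begin{equation}\label{nf}
g_{ij}(0)+t\,(q_1)_{ij}+\tfrac12t^2(q_2)_{ij}+t\,x^l\,g(T_l\p_{x^i},\p_{x^j})-\tfrac13W_{ikjl}x^kx^l.
\end{equation}
The only equations on the coefficients are their symmetries, $\tr T_l=0$ and $W\in\cW$.
\end{lemma}

\begin{proof}
Take any hypersurface tangent to $\ker d\theta$ at the origin as $\{t=0\}$, with normal coordinates $x$ on it. The 2-jet then has the form \eqref{nf}, with $T$ computed on this hypersurface and with its full curvature in place of $W$. The tangency condition is $\tr T_l=0$, and there is no other constraint.

Any other such hypersurface is a graph $t=b(x)$ with $b=O(|x|^2)$. Passing to it adds $b(x)(q_1)_{ij}$ to the 2-jet. This preserves $g(0),q_1,q_2,T$ and adds a fixed nonzero multiple of $q_1\odot\operatorname{Hess}b$ to the curvature. So $T$ and the $\cW$-component are the same for all these hypersurfaces, including the level set of $\theta$, and they depend only on the 2-jet. A suitable $b$ removes the other component of the curvature.
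\end{proof}

\subsection{Rationality}

In the frame $v_0,\dots,v_{d-1}$, the operator $Q$ is the companion matrix determined by $p_1,\dots,p_d$. Moreover $g(v_i,v_j)=v_{i+j}(p_2)$, and the Cayley--Hamilton theorem expresses this through the $p_k$ and the $v_i(p_2)$ with $i<d$. So the condition $W\in\cW$ is a linear system on the components $W(v_i,v_j,v_k,v_l)$, with coefficients rational in these $2d$ invariants. Choose $\dim\cW$ of the components as free unknowns of this system, and call them $W_a$.

\begin{theorem}
For all $d\ge2$ and all $k$, the field $\cF_k$ is purely transcendental over $\R$. We have $\cF_0=\R$ and $\cF_1=\R(p_1,\dots,p_d)$. The field $\cF_2$ is freely generated by
\begin{gather*}
p_1,\dots,p_d,\qquad v_i(p_2),\dots,v_i(p_d),\qquad q_2(v_i,v_j)\quad(i\le j),\\
g\bigl([Q,\nabla_{v_i}Q]v_j,v_l\bigr)\quad(j<l),\qquad W_a,
\end{gather*}
where $0\le i,j,l<d$.
\end{theorem}

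\begin{proof}
All 0-jets are equivalent. An element of $\cF_1$ is determined by its restriction to the jets $\sum(1+\lambda_it)(dx^i)^2$, which is a symmetric rational function of the $\lambda_i$. This settles $k\le1$.

Let $k=2$. When $Q$ has simple spectrum, the map
\[
A\mapsto\bigl(\tr A,\tr QA,\dots,\tr Q^{d-1}A,[Q,A]\bigr)
\]
is an isomorphism from the symmetric endomorphisms onto $\R^d\oplus\mathfrak{so}(\U)$, as one sees in an eigenbasis. For $A=\nabla_{v_i}Q$ we have $\tr A=0$ and $l\tr Q^{l-1}A=v_i(p_l)$. Hence all coefficients of \eqref{nf}, in the basis $v_i$, are rational functions of the listed invariants. An element of $\cF_2$ takes the same value on a generic jet and on its normal form. So the list generates $\cF_2$.

Conversely, perturb arbitrarily the values that the list takes at a generic jet, and define \eqref{nf} by the same rational formulas. The companion matrix $Q$ is symmetric for the Hankel matrix $g(0)$, so the equations of Lemma \ref{jets} hold. The new jet satisfies $\alpha_2=g(\p_{x^1},\cdot)$, hence $v_i=\p_{x^{i+1}}$, and the list takes the perturbed values on it. So the list is algebraically independent.

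For $k\ge3$ we use Miyata's lemma \cite{Mi}, \cite[Theorem 3.1]{AHK}. It states that if a group $\cG$ acts on a rational function field $L(u)$, preserving $L$ and acting on $u$ by affine substitutions over $L$, then $L(u)^\cG=L^\cG(f)$ for some invariant polynomial $f\in L[u]$, possibly constant.

The $k$-th derivatives of the components of $g$ and $K$ transform as tensors up to terms in $\cR_{k-1}$. Take their components in the frame of Lemma \ref{second}(b), whose order is at most $k-1$. On these, $\cG$ acts by adding elements of $\cR_{k-1}$. They are affine over $\cR_{k-1}$ in the jet variables of order $k$, and their linear parts span all linear forms in these variables. Selecting a basis, we get $\cR_k=\cR_{k-1}(u_1,\dots,u_s)$, where the $u_i$ are algebraically independent and are translated by $\cG$. Applying the lemma to one $u_i$ at a time shows that $\cF_k$ is purely transcendental over $\cF_{k-1}$.
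\end{proof}

For $d=2,3,4$ the list has $9$, $24$ and $60$ elements, in agreement with the count in \cite{KSS}.

\section{Outlook}

Theorem \ref{main} determines all admissible pairs $(m,r)$, and it gives the least order of generators except when $m+r(d+1)=\binom{d+2}2$. In that case the least order lies between 2 and 5, and we do not know its value. The first instance is $d=3$ with $m=r=2$.

Our statements concern fields of rational invariants, and hence generic structures. The frames used here degenerate on special classes, such as shear-free structures or those of constant expansion. Minimal generating sets for these classes require a separate study.

\appendix

\section{Pseudo-Riemannian and Galilean geometries}

A Galilean structure is a nowhere zero 1-form $\tau$ together with a positive definite $\gamma\in S^2(\ker\tau)$. Like a metric, it has $n+N$ free components.

\begin{theorem}
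Let $\cR'$ be the field of rational functions on jets of pseudo-Riemannian metrics, or of Galilean structures, in dimension $n=d+1\ge3$. There is a $\cG$-equivariant isomorphism of differential fields $\cR'\simeq\cR$. Consequently the field of rational differential invariants has generators without syzygies, as in Theorem \ref{free}, and it can be generated by $m$ invariants and $r$ invariant derivations if and only if \eqref{range} holds.
\end{theorem}

\begin{proof}
Consider metrics $\hat g$. The field $\cR'$ does not depend on the signature, so we may take $\hat g$ Riemannian. Choose a nonconstant rational conformal invariant $J$. An example is $(\tr C^3)^2/(\tr C^2)^3$, where $C$ is the Weyl operator for $n\ge4$ and the Cotton--York operator for $n=3$. The invariant $f=|dJ|^2_{\hat g}$ is nonzero and changes under homotheties, so it is nonconstant. The form $g=|df|^2_{\hat g}\,\hat g-df^2$ has rank $d$. The metric $\bar g=g+df^2$ is conformal to $\hat g$, so $J\in\R\gen{g,f}$, and
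\[
\hat g=f^{-1}|dJ|^2_{\bar g}\,\bar g.
\]
Thus $\cR'=\R\gen{g,f}$. A pair consisting of a form of rank $d$ and a function has $n+N$ free components, so those of $(g,f)$ are differentially independent. Hence $\cR'$ is equivariantly isomorphic to the field of rational functions on jets of such pairs. The same holds for $\cR=\R\gen{g,\theta}$, because $K=\theta Z/\tr_gL_Zg$ for any $Z$ spanning $\ker g$.

Now consider Galilean structures. For $n=2k+1$ let $\nu=\tau\wedge(d\tau)^k$ and let $Z$ be the Reeb field. For $n=2k$ let $\nu=(d\tau)^k$ and define $Z$ by $\iota_Zd\tau=\tau$. Put $\Delta=(\tau\wedge\mathrm{vol}_\gamma)^2$ and $f_1=\Delta/\nu^2$. For fixed $\tau$, rescaling $\gamma$ makes $f_1$ an arbitrary positive function. So the forms $d(Z^jf_1)$, $0\le j\le d$, are a coframe. Select $d$ of them, $\beta_1,\dots,\beta_d$, that form a coframe with $\tau$. Let $f_2,\dots,f_N$ be the invariants $\gamma(\beta_i,\beta_j)$ with $i\le j$ and $(i,j)\ne(d,d)$. The missing component is recovered from
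\[
\det\bigl(\gamma(\beta_i,\beta_j)\bigr)=\frac{(\tau\wedge\beta_1\wedge\dots\wedge\beta_d)^2}{f_1\nu^2}.
\]
So $\cR'=\R\gen{\tau,f_1,\dots,f_N}$, and these generators are differentially independent. As $N\ge n$, the forms $df_1,\dots,df_n$ are a coframe. The components of $\tau$ in it, together with the $f_a$, are $n+N$ scalar invariants that generate $\cR'$ as a differential field. Sending them to $y,z$ gives the isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK}
H.\ Ahmad, M.\ Hajja, M.\ Kang, {\it Rationality of some projective linear actions}, J.\ Algebra {\bf 228}, 643--658 (2000).

\bibitem{AV}
\"O.\ Arnaldsson, F.\ Valiquette, {\it Invariants of surfaces in three-dimensional affine geometry}, arXiv:2009.00670 (2020).

\bibitem{Da}
G.\ Dautcourt, {\it Null hypersurfaces in general relativity: Intrinsic symmetries and differential invariants}, arXiv:2602.18499 (2026).

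\bibitem{Do}
M.\ Domokos, {\it Covariants and the no-name lemma}, arXiv:0803.1327 (2008).

\bibitem{HO}
E.\ Hubert, P.\,J.\ Olver, {\it Differential invariants of conformal and projective surfaces}, SIGMA {\bf 3}, 097 (2007).

\bibitem{Ko}
E.\,R.\ Kolchin, {\it Differential Algebra and Algebraic Groups}, Academic Press (1973).

\bibitem{KL}
B.\ Kruglikov, V.\ Lychagin, {\it Global Lie--Tresse theorem}, Selecta Math.\ {\bf 22}, 1357--1411 (2016).

\bibitem{KSS}
B.\ Kruglikov, E.\ Schneider, W.\ Steneker, {\it Differential invariants of Carrollian spacetimes}, arXiv:2606.30274 (2026).

\bibitem{Mi}
T.\ Miyata, {\it Invariants of certain groups I}, Nagoya Math.\ J.\ {\bf 41}, 69--73 (1971).

\bibitem{NR}
P.\ Nurowski, D.\,C.\ Robinson, {\it Intrinsic geometry of a null hypersurface}, Class.\ Quantum Grav.\ {\bf 17}, 4065--4084 (2000).

\bibitem{Po}
G.\ Pogudin, {\it Primitive element theorem for fields with commuting derivations and automorphisms}, arXiv:1812.11375.

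\end{thebibliography}
\end{document}
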